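\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\BB}{{\cal B}}
\newcommand{\WW}{{\cal W}}
\newcommand{\FF}{{\cal F}}
\newcommand{\GG}{{\cal G}}
\newcommand{\DD}{{\cal D}}
\newcommand{\JJ}{{\cal J}}
\newcommand{\PP}{{\cal P}}
\newcommand{\LL}{{\cal L}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\pa}{\partial}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\half}{{\textstyle\frac12}}
\newcommand{\Sc}{S_{\rm c}}

\begin{document}

\title{General covariance of the field theories\\ with a vector supersymmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove that a local classical field theory has a vector supersymmetry if and
only if it is equivalent, through finitely many $BRS$ doublets and a formal
local canonical transformation, to a generally covariant theory expanded around
a constant background. The supersymmetry algebra can always be closed off shell,
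and it then takes the form found for the bosonic string in the Beltrami
parametrization.
\end{abstract}

\section{Introduction}

Topological field theories possess, next to the $BRS$ operator $\BB$, operators
$\WW_\mu$ of ghost number $-1$ whose anticommutators with $\BB$ are the
translations~\cite{SUSY}. This vector supersymmetry reduces the descent
equations to a problem of local cohomology~\cite{Sor}. Werneck de Oliveira,
Schweda and Sorella~\cite{WSS} found it in the bosonic string in the Beltrami
parametrization, where it closes off shell, and used it to derive the
diffeomorphism anomaly.

The operators of~\cite{WSS} shift the diffeomorphism ghost by a constant, and
such a shift exists in every generally covariant theory~\cite{BDK,Piguet}. Less
is known in the opposite direction. Vilar et al.~\cite{VVSS} characterized
vector supersymmetry by the $BRS$ exactness of the translation generator, and
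related it to the triviality of the energy-momentum current. Noether had already
deduced from a trivial current the existence of \emph{some} infinite symmetry
group containing the translations~\cite{Noether}. This is sometimes read as
general covariance~\cite{Pitts}, but it does not identify the group. The parent
formulation~\cite{BG} produces covariant field equations, at the price of
infinitely many fields. Getzler~\cite{Getzler} takes as the \emph{definition} of
covariance an infinite tower of relations which begins with
$\{\BB,\WW_\mu\}=\pa_\mu$, and the closure of the algebra is also an assumption
in~\cite{ES}. Finally, couplings to topological gravity have been written down
for particular models~\cite{Imbimbo}.

Here we prove the converse in general, for any dimension, any gauge structure
and any subspace of the translations. The exactness of the translation generator
alone implies, after a redefinition of $\WW_\mu$, the whole tower
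of~\cite{Getzler}. The tower in turn yields an equivalent, diffeomorphism
invariant action for finitely many tensor fields. We also classify the actions
obtained in this way. The mechanism of~\cite{WSS} is thus, up to equivalence,
the only one which produces a vector supersymmetry. To our knowledge these
statements are new. They are classical, and hold for formal power series in the
fields. The order by order method of the proofs is the usual one of deformation
theory~\cite{GM}.

Sect.~2 contains the definitions and the statement of the results. In Sect.~3 we
close the supersymmetric algebra, and in Sect.~4 we construct the covariant
action. Sect.~5 returns to two dimensions and to the string.

\section{Slavnov identity and general covariance}

Let us consider finitely many fields $\varphi^A$ on $\mathbb{R}^n$, ghosts
included, and their external sources or antifields $\varphi^*_A$. We write $\Phi$
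for all of them. A local function is a formal power series in $\Phi$ and its
derivatives whose homogeneous parts are polynomials with constant coefficients in
$\KK=\mathbb{R}$ or $\mathbb{C}$. The space $\FF$ of local functionals consists
of the local functions modulo total derivatives and constants.

The antibracket $(\ ,\ )$ makes $\FF$ a graded Lie algebra, the degree being the
ghost number plus one~\cite{BBH}. All signs below follow this degree. If $Y$ is
a derivation of the local functions of the $\varphi^A$ which commutes with
$\pa_\mu$, we denote by $\widehat Y$ the functional, linear in the antifields,
which generates it:
\begin{equation}
 (\widehat Y,\varphi^A)=Y\varphi^A\ ,\qquad
 (\widehat Y,\widehat{Y'})=\widehat{[Y,Y']}\ ,
\label{hat}
\end{equation}
with the graded commutator on the right. The translation generators
$P_\mu=\widehat{\pa_\mu}$ have vanishing bracket with all of $\FF$. An action is
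an element $S\in\FF$ of ghost number zero which obeys the Slavnov identity
\begin{equation}
 (S,S)=0\ .
\end{equation}
The linearized Slavnov operator $\BB=(S,\ \cdot\ )$ is then nilpotent.

We fix a subspace $V$ of the translations, spanned by $\pa_i$, $i=1,\dots,k$.
For $\KK=\mathbb{C}$ complex linear coordinates such as $(z,\bar z)$ are allowed.
A \emph{vector supersymmetry along $V$} is a set of functionals $W_i\in\FF$ of
ghost number $-2$ with
\begin{equation}
 \BB W_i=P_i\ .
\label{vsusy}
\end{equation}
The operators $\WW_i=(W_i,\ \cdot\ )$ then satisfy $\{\BB,\WW_i\}=\pa_i$ and the
linearly broken Ward identity $\WW_iS=P_i$~\cite{WSS,VVSS}. We call $W$
\emph{closed} if all the $(W_i,W_j)$ are $\BB$-exact. Since
$\BB(W_i,F)=-(W_i,\BB F)$ for $F\in\FF$, this property is not affected by adding
exact terms to $W_i$.

Let now $v=v^i(x)\pa_i$ be a vector field along $V$, with components depending on
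all $n$ coordinates. We say that an action $\Sigma$ is \emph{covariant along $V$}
if its fields are a ghost $\xi=\xi^i\pa_i$ and fields $\chi$ carrying a Lie
derivative $\LL_v$, and if
\begin{equation}
 \Sigma=\widehat\DD+\Sigma_0\ ,\qquad
 \DD\chi=\LL_\xi\chi\ ,\qquad \DD\xi^i=\xi^j\pa_j\xi^i\ ,
\label{cov}
\end{equation}
with $\Sigma_0$ independent of $\xi$. As in supergravity and topological gravity,
$\Sigma_0$ may contain $\xi^*$. General covariance is the case $k=n$.

By a Lie derivative we mean a local transformation, linear in $v$, for which
$\DD^2=0$ and which reduces to $v^i\pa_i\chi$ for constant $v$. Tensors and
Beltrami differentials expanded around constant values are examples. A
Stueckelberg coordinate $y=x+\pi$ is not, since $\LL_v\pi=v+v^i\pa_i\pi$. The
familiar trick which makes any theory look covariant is therefore excluded.

Let $\tau_v$ be the odd derivation with $\tau_v\xi=v$, $\tau_v\chi=0$, and put
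$W(v)=\widehat{\tau_v}$. One has $\{\DD,\tau_v\}=\LL_v$ on $\chi$ and on $\xi$,
while $(\Sigma_0,W(v))=0$. Hence
\begin{equation}
 (\Sigma,W(v))=\widehat{\LL_v}\ ,\quad
 (W(v),W(v'))=0\ ,\quad
 (\widehat{\LL_v},W(v'))=-W([v,v'])\ .
\label{cartan}
\end{equation}
In particular $\Sigma$ is invariant under every $\LL_v$, and the $W(\pa_i)$ form a
vector supersymmetry which closes off shell. This is the known implication.

A $BRS$ doublet is a pair of additional fields $(a,a')$ which enter the action
only through a term $\widehat q$, with $qa=a'$, $qa'=0$. Two actions are
\emph{equivalent} if, after finitely many doublets have been added, they are
related by an invertible local canonical transformation which preserves the ghost
number and has no explicit dependence on $x$.

The existence of a solution of eq.~\eqref{vsusy} is invariant under equivalence.
Indeed, canonical transformations of this kind preserve $P_i$. A doublet has the
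supersymmetry $a'\mapsto\pa_ia$, $a\mapsto0$. Conversely, a solution for
$S+\widehat q$ gives one for $S$ when the doublets and their antifields are set
to zero.

We can now state the results.

\medskip\noindent
{\bf Theorem 1.} {\it For any action $S$ and any subspace $V$ the following
properties are equivalent:
\begin{enumerate}
\item[(i)] $S$ has a vector supersymmetry along $V$;
\item[(ii)] $S$ has a closed vector supersymmetry along $V$;
\item[(iii)] $S$ is equivalent to an action $\Sigma$ which is covariant along $V$.
\end{enumerate}
In (iii) it suffices to add $k(n+1)$ doublets to $S$, and all the fields of
$\Sigma$ can be taken to be tensors.}

\medskip\noindent
The action $\Sigma$ will be built from a \emph{covariant coupling} of $S$ to a
frame, defined by eq.~\eqref{equiv} below.

\medskip\noindent
{\bf Theorem 2.} {\it The covariant couplings of $S$, modulo the canonical
transformations \eqref{covgauge}, are in one-to-one correspondence with the closed
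vector supersymmetries of $S$, modulo $\BB$-exact terms. The supersymmetry which
corresponds to a coupling is the one induced by the shift of the diffeomorphism
ghost.}

\medskip
The implications (iii)$\Rightarrow$(i) and (ii)$\Rightarrow$(i) are already
established. For the rest we shall use two elementary remarks.

\medskip\noindent
{\bf (a)} Let $R$ be a graded vector space with commuting operators $\pa_\mu$,
and let $\PP_m$ be the space of local functions homogeneous of degree $m$ in
$\Phi$. The functionals with coefficients in $R$ are
\begin{equation}
 \FF(R)=\prod_{m\ge1}\,(R\otimes\PP_m)\,/\,\mbox{total derivatives}\ ,
 \qquad \FF(\KK)=\FF\ .
\end{equation}
{\it An exact sequence of spaces $R$, with maps commuting with $\pa_\mu$, gives an
exact sequence of spaces $\FF(R)$.} Indeed, graded symmetrization exhibits $\PP_m$
as a direct summand of $\PP_1^{\otimes m}$, compatibly with $\pa_\mu$. The latter
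is a free $\KK[\pa]$-module, generated by the space $N_m$ of tensors whose first
factor carries no derivative. The $m$-th factor of $\FF(R)$ is therefore a direct
summand of $R\otimes N_m$, naturally in $R$.

\medskip\noindent
{\bf (b)} Let $d$ and $\BB$ be anticommuting differentials. Suppose that there is
a grading, taking finitely many values, which is raised by one by $d$ and
preserved by $\BB$. {\it If $d$ has no cohomology, neither has $d+\BB$.} Indeed,
the top component of a cocycle is $d$-closed, hence of the form $dY$, and
subtracting $(d+\BB)Y$ lowers the top degree.

\section{Closure of the supersymmetric algebra}

Eq.~\eqref{vsusy} does not force a given $W$ to be closed. Take $n=1$, two fields
$a,b$ of ghost numbers $-3,-2$, and $S=\widehat Y$ with $Ya=\pa b$, $Yb=0$. The
generator $W$ of $b\mapsto a$, $a\mapsto0$ solves eq.~\eqref{vsusy}, and so does
$W'=W+\int b$. But $(W',W')=2\int a$ is not exact, since $\BB$ preserves the
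degree in $\Phi$ and annihilates all linear functionals. We shall see that a
redefinition of $W$ always removes this obstruction, together with all the higher
ones.

Following~\cite{BHW,Getzler}, let us introduce commuting constants $u^i$ of ghost
number two and look for a series $S_u\in\FF[[u]]$ of ghost number zero with
\begin{equation}
 \half(S_u,S_u)+u^iP_i=0\ ,\qquad S_u=S+S_1+S_2+\dots\ ,
\label{tower}
\end{equation}
where $S_r$ has degree $r$ in $u$. If we write $S_1=-u^iW_i$, the first two orders
say that $W$ is a closed vector supersymmetry. The equation is preserved by
\begin{equation}
 S_u\ \to\ e^{\ad Y}S_u\ ,\qquad Y=O(u)\ \mbox{ of ghost number }-1\ ,
\label{ugauge}
\end{equation}
which changes $W$ by exact terms. We prove in this section that

\medskip\noindent
{\it eq.~\eqref{tower} is solvable as soon as eq.~\eqref{vsusy} is. Its solutions
modulo \eqref{ugauge} correspond one-to-one, through $S_1$, to the closed
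supersymmetries modulo exact terms.}

\medskip
The idea is to allow, at an intermediate stage, an explicit dependence on
$x^1,\dots,x^k$. Let $\theta^i$ be anticommuting constants of ghost number one
and put
\begin{equation}
 \GG=\FF(\KK[x^1,\dots,x^k])\otimes\Lambda[\theta]\ ,\qquad
 D=(S+\theta^iP_i,\ \cdot\ )\ .
\end{equation}
Integration by parts shows that $(P_i,\ \cdot\ )$ acts on $\GG$ as minus the
derivative with respect to the explicit $x^i$. By the polynomial Poincar\'e lemma
and remark (a), the operator $(\theta^iP_i,\ \cdot\ )$ has no cohomology on the
quotient $\GG/\FF$. Remark (b), with the degree in $\theta$ as grading, gives
\begin{equation}
 H(\GG/\FF,\,D)=0\ .
\label{acyc1}
\end{equation}

Consider on $\GG[[u]]$ the differential $\iota=u^i\,\pa/\pa\theta^i$ and the
equation
\begin{equation}
 \iota A+\half(A,A)=0\ .
\label{mc}
\end{equation}
It is invariant under the conjugation of $\iota+\ad A$ by $e^{\ad X}$, with $X$ of
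ghost number $-1$, that is under
\begin{equation}
 A\ \to\ e^{\ad X}A-\frac{e^{\ad X}-1}{\ad X}\,\iota X\ .
\label{mcgauge}
\end{equation}
Let $W$ be any solution of eq.~\eqref{vsusy}. Since $(W_i,P_j)=0$, we have
\begin{equation}
 e^{\ad\theta^iW_i}\,S=S+\theta^iP_i\ .
\label{conj}
\end{equation}
This is the identity which solves the descent equations in~\cite{Sor,WSS}, and it
requires nothing of $(W_i,W_j)$. Applying \eqref{mcgauge} with $X=\theta^iW_i$ to
the solution $A=S$, we obtain a solution of eq.~\eqref{mc} of the form
\begin{equation}
 A=\theta^iP_i+S+A_1+A_2+\dots\ ,
\label{Aform}
\end{equation}
with $A_r$ of degree $r$ in $u$.

Suppose that $A_1,\dots,A_{r-1}$ belong to $\FF[u]$. The order $r$ of
eq.~\eqref{mc} reads
\begin{equation}
 DA_r=-\delta_{r,1}\,u^iP_i-\half\sum_{0<l<r}(A_l,A_{r-l})\ \in\ \FF[u]\ .
\end{equation}
By eq.~\eqref{acyc1} there is $X\in\GG[u]$, of degree $r$ in $u$, with
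$A_r-DX\in\FF[u]$. Since $\iota X$ has degree $r+1$, the transformation
\eqref{mcgauge} replaces $A_r$ by $A_r-DX$ and leaves the lower orders unchanged.
By induction we reach a solution \eqref{Aform} in which no $A_r$ depends on $x$ or
$\theta$. For such a solution eq.~\eqref{mc} is eq.~\eqref{tower}, with
$S_u=A-\theta^iP_i$. This proves the existence, and with it (i)$\Rightarrow$(ii).

Let us turn to the classification. Let $W$ be closed and let $H$ be the cohomology
of $\BB$ in $\FF$. The operator $w=(u^iW_i,\ \cdot\ )$ anticommutes with $\BB$ on
$\FF[u]$ and is nilpotent on $H[u]$. We claim that, for $Z\in H[u]$ homogeneous of
positive degree in $u$,
\begin{equation}
 wZ=0\quad\Longrightarrow\quad Z\in w\,H[u]\ .
\label{koszul}
\end{equation}

To see this, note that $\iota-w$ anticommutes with $D$ on $\GG[u]$, because
$\{\iota,D\}$ and $\{w,D\}$ both equal $(u^iP_i,\ \cdot\ )$. By eq.~\eqref{acyc1}
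the $D$-cohomology of $\GG[u]$ is $H[u]$, and $\iota-w$ acts on it as $-w$. By
eq.~\eqref{conj}, conjugation with $e^{-\ad\theta^iW_i}$ turns $D$ into $\BB$. The
same cohomology is thus also $H_x\otimes\Lambda[\theta][u]$, where $H_x$ is the
cohomology of $\BB$ in $\FF(\KK[x])$. In this description $\iota-w$ becomes
$\iota+w'$, where $w'$ does not lower the degree in $\theta$.

The lowest $\theta$-component of a cocycle of $\iota+w'$ is therefore
$\iota$-closed. The anticommutator $\{\iota,\theta^i\pa/\pa u^i\}$ counts the total
degree in $\theta$ and $u$, so in positive $u$-degree this component is of the form
$\iota Y$. Subtracting $(\iota+w')Y$ raises the lowest degree in $\theta$. As that
degree cannot exceed $k$, eq.~\eqref{koszul} follows.

We can now extend a given closed $W$ to a solution of eq.~\eqref{tower}. Put
$S_1=-u^iW_i$ and choose $S_2$ with $\BB S_2=-\half(S_1,S_1)$. Suppose that
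$S+S_1+\dots+S_{r-1}$, with $r\ge3$, solves the equation up to an error
$E_r+E_{r+1}+\dots$. The Jacobi identity gives
\begin{equation}
 \BB E_r=0\ ,\qquad \BB E_{r+1}+(S_1,E_r)=0\ .
\end{equation}
By eq.~\eqref{koszul} we may write $E_r=-(S_1,Z)-\BB S_r$, with $\BB Z=0$ and $Z$
of degree $r-1\ge2$. Since $2(r-1)>r$, adding $Z+S_r$ removes the error at order
$r$, creates none at lower order and does not change $S_1$. The iteration converges
in $\FF[[u]]$.

Finally, let $S_u$ and $S'_u$ be two solutions whose supersymmetries differ by exact
terms. After a transformation \eqref{ugauge} linear in $u$, their difference
$S'_u-S_u=N_r+N_{r+1}+\dots$ starts at an order $r\ge2$. Subtracting the two
equations gives $\BB N_r=0$ and $\BB N_{r+1}+(S_1,N_r)=0$. By eq.~\eqref{koszul},
\begin{equation}
 N_r=(S_1,Y_{r-1})+\BB Y_r\ ,\qquad \BB Y_{r-1}=0\ .
\end{equation}
For $Y=Y_{r-1}+Y_r$ one has $(Y,S'_u)=-N_r+O(u^{r+1})$, and the further brackets
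with $Y$ are of higher order. Hence $e^{\ad Y}S'_u$ agrees with $S_u$ through order
$r$. The product of these transformations converges, and by the
Baker--Campbell--Hausdorff formula it is again of the form \eqref{ugauge}. This
completes the classification.

\section{The diffeomorphism symmetry}

We now promote $u^i$ to a field. Let us introduce one-forms $h^i$ and $\psi^i$, of
ghost numbers zero and one, and a vector field $\omega=\omega^i\pa_i$ of ghost number
two. The forms
\begin{equation}
 e^i=dx^i+h^i\quad(i\le k)\ ,\qquad e^\alpha=dx^\alpha\quad(\alpha>k)
\end{equation}
make up a frame $e^a$, with dual vector fields $E_a=\pa_a+O(h)$. Under $\LL_v$ the
$e^i$ and $\psi^i$ transform as one-forms, $i$ being an inert label, and $\omega$ as
a vector. The $e^\alpha$ are invariant because $v$ lies along $V$. All the original
fields $\varphi^A$ are declared to be scalars, and the $\varphi^*_A$ scalar
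densities. A functional of $(\Phi,h,\psi,\omega)$ is called invariant if its
variation under $\LL_v$ is a total derivative, identically in $v$.

We use the differential of topological gravity (see e.g.~\cite{Imbimbo}), written
for a frame:
\begin{equation}
 \delta e^i=\psi^i\ ,\qquad \delta\psi^i=-\LL_\omega e^i\ ,\qquad
 \delta\omega=0\ ,\qquad \delta\Phi=0\ .
\end{equation}
On $(e,\psi,\omega)$ one has $\delta^2=-\LL_\omega$. Let $M(v)$ be the generator of
$\varphi^A\mapsto v^i\pa_i\varphi^A$. A \emph{covariant coupling} of $S$ is an
invariant functional $\Sc[\Phi,h,\psi,\omega]$ of ghost number zero, which reduces to
$S$ at $h=\psi=\omega=0$ and for which
\begin{equation}
 {\cal R}\ \equiv\ \delta\Sc+\half(\Sc,\Sc)+M(\omega)\ =\ 0\ .
\label{equiv}
\end{equation}
Two couplings are identified if they are related by
\begin{equation}
 \Sc\ \to\ e^{\ad X}\Sc-\frac{e^{\ad X}-1}{\ad X}\,\delta X\ ,
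\label{covgauge}
\end{equation}
where $X$ is invariant, has ghost number $-1$ and vanishes at $h=\psi=\omega=0$.

For any invariant $\Sc$ one has $\delta^2\Sc=(M(\omega),\Sc)$. Whether or not it
vanishes, ${\cal R}$ is therefore invariant and obeys the consistency condition
\begin{equation}
 \delta{\cal R}+(\Sc,{\cal R})=0\ .
\label{bianchi}
\end{equation}

Let $\rho$ denote the restriction to $h=\psi=0$, $\omega^i=u^i$. It preserves the
bracket, and it satisfies $\rho\,\delta=0$ and $\rho M(\omega)=u^iP_i$. It thus maps
eq.~\eqref{equiv} to eq.~\eqref{tower}, and \eqref{covgauge} to \eqref{ugauge}. We
show first that

\medskip\noindent
{\it every solution $S_u$ of eq.~\eqref{tower} is the restriction of a covariant
coupling, and $\rho$ is a bijection between the equivalence classes.}

\medskip
Let us discard for the moment the terms independent of $\Phi$. We call \emph{order}
the degree in $(h,\psi,\omega)$. The part of $\delta$ which preserves the order is
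\begin{equation}
 \delta_0h^i=\psi^i\ ,\qquad \delta_0\psi^i=-d\omega^i\ ,
\end{equation}
and the rest raises it. The only part of $\LL_v$ which lowers the order is
$h^i\mapsto dv^i$. The lowest term of an invariant functional therefore belongs to
the space $\JJ$ of functionals annihilated by this abelian transformation.

A polynomial in $(h,\psi,\omega)$ and their derivatives is annihilated by
$h^i\mapsto dv^i$ exactly when it lies in ${\rm Sym}\,U$, where $U$ is spanned by the
components of $dh^i$, $\psi^i$, $\omega^i$ and their derivatives. Remark (a), applied
to the kernel of this transformation, gives
\begin{equation}
 \JJ=\FF({\rm Sym}\,U)\ .
\label{JU}
\end{equation}

Up to signs, the complex $(U,\delta_0)$ is dual to $k$ copies of the complex of Taylor
series
\[
 \mbox{functions}\ \stackrel{d}{\longrightarrow}\ \mbox{one-forms}\
 \stackrel{d}{\longrightarrow}\ \mbox{closed two-forms}\ .
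\]
Its cohomology is thus spanned by the undifferentiated $\omega^i$. It follows that
the surjection $\rho:{\rm Sym}\,U\to\KK[u]$ is an isomorphism in cohomology, so that
$\delta_0$ has no cohomology on its kernel. By remark (a) the same holds on the kernel
of $\rho$ in $\JJ$. On the part $\JJ_r$ of order $r$, the ghost number carried by
$\psi$ and $\omega$ lies between $0$ and $2r$. Remark (b) then gives
\begin{equation}
 H(\JJ_r\cap\ker\rho,\ \delta_0+\BB)=0\ .
\label{acyc2}
\end{equation}

Moreover, every $G\in\JJ_r$ is the lowest term of an invariant functional
$G^{\rm cov}$. Choose a density for $G$ as in eq.~\eqref{JU}, with some ordering of
the derivatives, and substitute
\begin{equation}
\begin{array}{lll}
 \pa_a\to E_a\ ,\quad & d^nx\to\det e\;d^nx\ ,\quad &
 \varphi^*_A\to\varphi^*_A/\det e\ ,\\[1mm]
 \omega^i\to e^i(\omega)\ ,\quad & \psi^i_a\to\psi^i(E_a)\ ,\quad &
 (dh^i)_{ab}\to de^i(E_a,E_b)\ .
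\end{array}
\label{subst}
\end{equation}
All the arguments of the density are now scalars, so the integral is invariant. Every
correction contains $h$, so that $\rho\,G^{\rm cov}=\rho\,G$.

Given $S_u$, we replace $u$ by $\omega$ in a density for it and apply \eqref{subst}.
This gives an invariant $\Sc$ with $\rho\,\Sc=S_u$, hence with $\rho{\cal R}=0$. Let
${\cal R}_r$, $r\ge1$, be the lowest term of ${\cal R}$. It lies in
$\JJ_r\cap\ker\rho$, and eq.~\eqref{bianchi} shows that $(\delta_0+\BB){\cal R}_r=0$.
By eq.~\eqref{acyc2},
\begin{equation}
 {\cal R}_r=(\delta_0+\BB)G\ ,\qquad G\in\JJ_r\cap\ker\rho\ .
\end{equation}
Replacing $\Sc$ by $\Sc-G^{\rm cov}$ removes ${\cal R}_r$ and preserves $\rho\,\Sc$. By
induction we solve eq.~\eqref{equiv} up to terms independent of $\Phi$.

The remainder ${\cal R}$ has ghost number one, so it depends only on $h$ and,
linearly, on $\psi$. Eq.~\eqref{bianchi} gives $\delta{\cal R}=0$. The part of this
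equation quadratic in $\psi$ says that ${\cal R}$ is closed under the doublet
differential $h\mapsto\psi\mapsto0$. Hence ${\cal R}=\delta\Lambda$ for a functional
$\Lambda$ of $h$ alone. Then $\LL_\omega\Lambda=-\delta^2\Lambda=0$, and since
$\Lambda$ does not contain $\omega$, it is invariant. The functional $\Sc-\Lambda$ is
the required covariant coupling.

Let now $\Sc$ and $\Sc'$ be two couplings whose restrictions are related by
\eqref{ugauge}. Using \eqref{covgauge} with $X=Y^{\rm cov}$ we can make the
restrictions equal. The lowest $\Phi$-dependent term of $\Sc'-\Sc$ is then a cocycle
of $\delta_0+\BB$ in $\JJ_r\cap\ker\rho$, hence of the form $(\delta_0+\BB)G$ with
$\rho\,G=0$. Transforming $\Sc'$ with $X=G^{\rm cov}$ removes it and does not change
the restriction. After iterating, $\Sc'-\Sc$ is a functional $\Lambda$ of $h$ alone
with $\delta\Lambda=0$, which forces $\Lambda=0$. This proves the bijection.

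Let us next build the covariant action. We introduce the ghost $\xi$, the operator
$\DD$ of eq.~\eqref{cov} for $\chi=(\varphi,h,\psi,\omega)$, and the odd derivation
$\kappa$ with $\kappa\xi=\omega$, $\kappa\chi=0$. We also set $\delta\xi=0$. Checking
on the fields, one finds
\begin{equation}
 \DD^2=\kappa^2=\{\DD,\delta\}=\{\delta,\kappa\}=0\ ,\qquad
 \{\DD,\kappa\}\chi=\LL_\omega\chi\ ,\qquad \{\DD,\kappa\}\xi=0\ .
\end{equation}
The square of $Q=\DD+\delta+\kappa$ therefore vanishes on $(h,\psi,\xi,\omega)$ and
equals $\LL_\omega$ on $\varphi$. By eq.~\eqref{hat},
$\half(\widehat Q,\widehat Q)=M(\omega)$. Since $\Sc$ is invariant and independent of
$\xi$, we also have $(\widehat Q,\Sc)=\delta\Sc$. Consequently
\begin{equation}
 \Sigma=\widehat Q+\Sc
\label{Sigma}
\end{equation}
obeys $\half(\Sigma,\Sigma)={\cal R}=0$. It has the form \eqref{cov}, with
$\Sigma_0=\Sc+\widehat\delta+\widehat\kappa$, and all its fields are tensors. The
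transformation \eqref{covgauge} is just $\Sigma\to e^{\ad X}\Sigma$.

It remains to prove that $\Sigma$ is equivalent to $S$. Let $q$ be the restriction of
$Q$ to the new fields, so that $\widehat Q=\widehat q+M(\xi)$. The triangular change of
variables
\begin{equation}
 \psi'^i=qh^i=\psi^i+\LL_\xi e^i\ ,\qquad
 \omega'^i=q\xi^i=\omega^i+\xi^j\pa_j\xi^i
\end{equation}
has a local inverse and extends to a canonical point transformation. In the new
variables $\widehat q$ is the action of the $k(n+1)$ doublets $(h,\psi')$ and
$(\xi,\omega')$. The functional $A=\Sigma-\widehat q$ does not contain their
antifields, and it obeys $qA+\half(A,A)=0$.

Let the order now count the four fields $(h,\psi',\xi,\omega')$. Let $\sigma$ be the
odd derivation with $\sigma\psi'=h$, $\sigma\omega'=\xi$, which vanishes on the other
variables. It anticommutes with $\BB$, and $\{q,\sigma\}$ measures the order. If
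$A=S+A_r+\dots$ with $r\ge1$, then $(q+\BB)A_r=0$, and therefore
\begin{equation}
 A_r=(q+\BB)X_r\ ,\qquad X_r=\frac1r\,\sigma A_r\ .
\end{equation}
The canonical transformation $e^{\ad X_r}$ removes $A_r$ from $\Sigma$ and preserves
the form $\widehat q+A$. It fixes the new fields, changes $\Phi$ at order $r$ and
changes the new antifields at order $r-1$. The product of these transformations thus
converges to an invertible local canonical transformation, which takes $\Sigma$ into
$S+\widehat q$. Together with Sect.~3 this proves (i)$\Rightarrow$(iii), and hence
Theorem~1.

The same transformation takes the shift $W(\pa_i)$ into a supersymmetry of
$S+\widehat q$. When the doublets and their antifields are set to zero, only the term
$(X_1,W(\pa_i))$ contributes. It gives minus the coefficient of a constant $\xi^i$ in
$\sigma A_1$. This is minus the coefficient of a constant $\omega^i$ in $\Sc$, that is
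the functional $W_i$ in $S_1=-u^iW_i$. With the two bijections established above, this
proves Theorem~2.

Let us close the section with a consequence which does not mention ghosts. Assume that
the $\varphi^A$ have non-negative ghost numbers, and let $I[\phi]$ be the classical
action, which depends on the fields $\phi$ of ghost number zero. In the equivalence
between $\Sigma$ and $S+\widehat q$, set all variables of non-zero ghost number to
zero. One obtains:

\medskip\noindent
{\it If $S$ has a vector supersymmetry along $V$, there is an invertible local field
redefinition $\phi'(\phi,h)=\phi+O(h)$ such that $I[\phi'(\phi,h)]$, as a functional of
the scalars $\phi$ and of the frame $e$, is invariant under all vector fields along
$V$.}

\section{The bosonic string and the Beltrami differential}

The complete string action of~\cite{WSS} has the form \eqref{cov}, with
$\chi=({\bf X},\mu,\bar\mu)$ and with $\Sigma_0$ the invariant action. The sources
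${\bf Y},L,\bar L$ and the antighosts $b,\bar b$ play the role of antifields. The
ghosts used there are those of Becchi~\cite{Becchi},
\begin{equation}
 c=\xi^z+\mu\,\xi^{\bar z}\ ,\qquad \bar c=\xi^{\bar z}+\bar\mu\,\xi^z\ .
\end{equation}
Up to the sign conventions for the sources, the shifts of $\xi$ are generated by
\begin{equation}
 W(\pa)=\int dz\,d\bar z\,(L+\bar\mu\bar L)\ ,\qquad
 W(\bar\pa)=\int dz\,d\bar z\,(\bar L+\mu L)\ .
\label{stringW}
\end{equation}
These give the operators $\WW$, $\bar\WW$ of~\cite{WSS}, and eq.~\eqref{cartan}
contains their algebra and their Ward identities.

Up to exact terms the string has no other vector supersymmetry. Two solutions of
eq.~\eqref{vsusy} differ by cocycles of ghost number $-2$, and these are trivial by the
weight argument of~\cite{BTVP}, which we recall. Take $v=z\pa+\bar z\bar\pa$ in
eq.~\eqref{cartan}, act on a local function and evaluate at the origin. The operator
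which measures the dimension is then expressed as an anticommutator with $\BB$, so the
local cohomology vanishes in non-zero dimension.

The dimensions are $0$ for ${\bf X},\mu,\bar\mu$ and $2$ for their antifields, $-1$ for
$\xi$, $3$ for $\xi^*$ and $1$ for a derivative. The sum of dimension and ghost number
is thus zero for a field and one for an antifield. A density of ghost number $-2$
contains an antifield, so it has dimension at least three. By the algebraic Poincar\'e
lemma~\cite{BBH}, a cocycle $\int{\cal A}^{-2}_2$ gives descent equations
\begin{equation}
 \BB{\cal A}^{-2}_2+d{\cal A}^{-1}_1=0\ ,\qquad
 \BB{\cal A}^{-1}_1+d{\cal A}^{0}_0=0\ ,\qquad
 \BB{\cal A}^0_0=0\ ,
\end{equation}
in which the coefficients of the three forms have dimensions at least three, two and
one. We find successively ${\cal A}^0_0=\BB a_0$, then
${\cal A}^{-1}_1=da_0+\BB a_1$, and finally ${\cal A}^{-2}_2=da_1+\BB a_2$. Hence
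\eqref{stringW} is unique, and by Theorem~2 so is the covariant coupling of the string.

Theorem~1 also explains the appearance of the Beltrami parametrization. Suppose that a
two-dimensional theory has just one of the two supersymmetries, $\{\BB,\WW\}=\pa$, so
that $V=\mathbb{C}\,\pa$. The frame of Sect.~4 can be written as
$e^z=\lambda\,(dz+\mu\,d\bar z)$, and $\LL_ve^z$ for $v=v^z(z,\bar z)\pa$ gives
\begin{equation}
 \LL_v\mu=\bar\pa v^z+v^z\pa\mu-\mu\,\pa v^z\ .
\end{equation}
This is the transformation law of~\cite{WSS,Becchi}. Every such theory is therefore
equivalent to one with a Beltrami differential among its fields and with these chiral
diffeomorphisms among its gauge symmetries.

Let us finally note that the absence of an explicit $x$ in eq.~\eqref{vsusy} matters:
a trivial current in Noether's sense is not enough. In two-dimensional Maxwell theory,
with $F=\pa_1A_2-\pa_2A_1$, the energy-momentum tensor is proportional to
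$\delta^\alpha_\beta F^2$, and on shell
\begin{equation}
 \delta^\alpha_\beta F^2=
 \pa_\gamma\big[(x^\gamma\delta^\alpha_\beta-x^\alpha\delta^\gamma_\beta)F^2\big]\ .
\end{equation}
The current is thus trivial, with an $x$-dependent superpotential. Suppose that
$\WW_1$ and $\WW_2$ existed, and let $C$ be the ghost, $\BB A_\alpha=\pa_\alpha C$. Then
$Z=\WW_1C-A_1$ would be $\BB$-closed, and
\begin{equation}
 \BB(\WW_1A_2+\WW_2Z)=\pa_1A_2-\pa_2(A_1+Z)+\pa_2Z=F\ .
\end{equation}
This is impossible, since $F$ does not vanish on the solutions with constant field
strength. By Theorem~1 this model is not equivalent to a generally covariant one.

\end{document}
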